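# Non-linear evolution with full impact parameter dependence: the high energy limit of the saturation scale and of the gluon density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high energy limit of the leading order Balitsky–Kovchegov equation, keeping all four transverse variables and assuming no symmetry of the target. We prove that for a localized target the amplitude tends, uniformly over all dipoles, to a universal function of $\Lambda(t)|x-y|\sqrt{q(x)q(y)}$. Here $t=\bar\alpha_S(Y-Y_0)$, $\Lambda\simeq e^{2.44t}\,t^{-1.195}$, and the profile $q$ carries all the dependence on the target. The dipole cross section becomes proportional to $r\Lambda$ and the gluon density to $Q\Lambda$. For targets inside a disc we find the optimal upper bound on $q$. It is the hyperbolic metric of the exterior, and the cross section of an opaque disc is therefore proportional to its radius rather than its area.

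## 1 Introduction

Lublinsky, Gotsman, Levin and Maor [1] used the Balitsky–Kovchegov (BK) equation [2,3] to extrapolate the saturation scale $Q_s$ and the gluon density to very low $x_B$. Their estimates rest on two ingredients:

- a numerical iteration in which the impact parameter $b$ is dropped, and whose convergence is not proved;
- an ansatz that restores $b$ by carrying the initial Gaussian profile through the evolution.

The $b$-independent problem is now well understood. The law $Q_s^2\propto e^{4.88t}t^{-2.39}$ and its first correction were derived with absorptive boundary and travelling wave methods [4,5].

Much less is known about the full equation. Kovner and Wiedemann [6] showed that Coulomb tails make the cross section grow as a power of the energy. They estimated this power as $0.87$ of the BFKL intercept and stressed that the value was not reliable. Numerical solutions [7,8] confirmed the tails, suggested that $Q_s(b,Y)$ factorizes, and revealed a second front at large dipole sizes. The same papers related the growth of the black disc to that of $Q_s$ by conformal arguments based on the linear equation. The measured exponents of the two fronts differ, however: they are $4.4$ and $6.0$ in Ref. [8]. Gubser [9] constructed approximate $SO(3)$-symmetric scaling solutions, with $Q_s\propto1/(b^2+\text{const})$, and asked whether the evolution approaches this symmetric form.

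In this paper we solve the asymptotic problem for the full equation, with proofs. The leading exponentials are those which the arguments of Refs. [4–9] lead one to expect. To our knowledge the following results are new:

- convergence to a single explicit form, for a general target and for all dipoles at once;
- the cross section and the gluon density up to a relative error $o(1)$, with coefficients that factorize into a universal number and one length belonging to the target;
- an optimal bound on this length, with the exact profile outside an opaque disc;
- a negative answer to Gubser's question.

We work at leading order and fixed coupling, without an infrared regulator. We obtain limits but no rate of convergence, and we do not treat the DGLAP correction proposed in Ref. [1].

The paper is organized as follows. Section 2 formulates the problem and the results, and Section 3 derives them. Section 4 shows that they apply to the Gaussian initial condition. Section 5 compares them with the BFKL equation, and Section 6 is a summary.

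## 2 A new approach to the $b$-dependence

We treat transverse points as complex numbers. A dipole $(x,y)$ has size $r=|x-y|$ and impact parameter $b=(x+y)/2$. With $Y=\ln(1/x_B)$, $\bar\alpha_S=\alpha_SN_c/\pi$ and $t=\bar\alpha_S(Y-Y_0)$, the equation reads

$$
\partial_tN(x,y)=\int\frac{d^2z}{2\pi}\frac{|x-y|^2}{|x-z|^2|z-y|^2}\,\big[N(x,z)+N(z,y)-N(x,y)-N(x,z)N(z,y)\big]. \tag{1}
$$

As in Ref. [1], daughter dipoles smaller than $\rho$ are excluded and the limit $\rho\to0$ is taken. The observables are also those of Ref. [1]:

$$
\sigma(r,t)=2\int d^2b\,N,\qquad x_BG(x_B,Q^2)=\frac4{\pi^3}\int_{x_B}^1\frac{dx'}{x'}\int_{4/Q^2}^\infty\frac{dr^2}{r^4}\,\sigma . \tag{2}
$$

In the second formula $\sigma$ is averaged over the dipole direction, and the region $Y<Y_0$ adds only a constant.

In the variable $w=(z-x)/(y-x)$ the kernel becomes $\nu(dw)=d^2w/(2\pi|w|^2|1-w|^2)$. The BFKL eigenvalue is

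$$
\omega(p)=\int\nu(dw)\big(|w|^p+|1-w|^p-1\big)=2\psi(1)-\psi(p/2)-\psi(1-p/2),\qquad 0<p<2 .
$$

The ratio $\omega(p)/p$ has its minimum $v\approx2.44$ at $p_c=2\gamma_c\approx1.255$. We define

$$
\Lambda(t)=e^{vt}(1+t)^{-3/(2p_c)} . \tag{3}
$$

The initial amplitude $N_0$ takes values in $[0,1]$ and is not identically zero. We distinguish three classes.

- $N_0$ is *transparent* if it is continuous and $N_0\le Cr^p$ for some $p>p_c$. Since $N_0\le1$, we may and do assume $p<3/2$.
- A transparent $N_0$ is *localized* if it extends continuously to pairs of points of the Riemann sphere and $N_0\le Cd^{\,p}$. Here $d=|x-y|/\sqrt{(1+|x|^2)(1+|y|^2)}$ is the chordal distance.
- A transparent $N_0$ is *Gaussian* if $N_0\le Cr^p(1+r)^Ke^{-|b|^2/R^2}$ for some $K$ and $R$.

The initial conditions of Refs. [7,8] are Gaussian. So is the Glauber–Mueller formula of Ref. [1], with the input gluon density frozen at large $r$.

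**Result 1.** *There is a random variable $0<Z<\infty$, independent of the target, such that the following holds with*
$$\Phi(u)=1-\mathbb E\,e^{-Zu^{p_c}},\qquad \Phi(1)=\tfrac12 .$$
*For every transparent $N_0$ there is a continuous function $q>0$ with*

$$
N\big(b,\;b+\zeta/\Lambda(t),\;t\big)\longrightarrow\Phi\big(q(b)|\zeta|\big)\qquad(t\to\infty), \tag{4}
$$

*locally uniformly in $(b,\zeta)$. Thus the scale defined by $N=1/2$ at $r=2/Q_s$ is $Q_s(b,Y)\simeq2q(b)\Lambda(t)$.*

Throughout, $\simeq$ means that the ratio tends to one.

**Result 2.** *If $N_0$ is localized or Gaussian, then $|b|^2q(b)$ has a limit $q_\infty\in(0,\infty)$ as $b\to\infty$, and*

$$
\sup_{x,y}\Big|N(x,y,t)-\Phi\Big(\Lambda(t)\,|x-y|\sqrt{q(x)q(y)}\Big)\Big|\longrightarrow0 . \tag{5}
$$

*At fixed $r$ and $Q$, with the finite universal number $c_\Phi=\int_0^\infty\Phi(u)\,du/u^2$,*

$$
\sigma(r,t)\simeq2\pi c_\Phi\,q_\infty\,r\,\Lambda(t),\qquad x_BG\simeq\frac{8c_\Phi}{\pi^2\bar\alpha_Sv}\,q_\infty\,Q\,\Lambda(t). \tag{6}
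$$

**Result 3.** *There is a universal number $c_*\in(0,\infty)$ with the following property. If a localized $N_0$ vanishes whenever both ends of the dipole lie outside the disc $|x|<R$, then*

$$
q(b)\le\frac{c_*R}{|b|^2-R^2}\quad(|b|>R),\qquad q_\infty\le c_*R . \tag{7}
$$

*Both bounds become equalities in the limit of an opaque disc.*

Our approach starts from Mueller's dipole cascade [10]. The logarithms of the dipole sizes form a branching random walk, whose largest members are described by theorems of Aïdékon [11] and Madaule [12]. These theorems say nothing about positions and directions, on which $N_0$ also depends. The main step is to show that the positions and directions acquired early in the evolution are forgotten. Conformal symmetry then carries the result to $b=\infty$.

## 3 Asymptotic solution of the nonlinear equation

### 3.1 Convergence of the iterations and removal of the cutoff

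In the cascade each dipole splits into $(x,z)$ and $(z,y)$ at rate $\nu(dw)$. We construct it without a cutoff by following the larger daughter, as is done for growth-fragmentation processes [13].

A *line* carries its own Poisson process of splittings, with intensity $dt\,\nu(dw)$. At each splitting it continues as the larger daughter, and the smaller daughter starts a new line. Along a line the sum of $\min(|w|,|1-w|)$ is finite over any finite time, so its ends are well defined. We write $D_i(t)$ for the resulting dipoles and $r_i(t)$ for their sizes. A cutoff is imposed by ignoring the forbidden splittings.

To control all cutoffs at once, keep every splitting but replace each size factor of a larger daughter by the maximum of that factor and $1$. The resulting sizes $\bar r_i(t)$ bound the true sizes at all times up to $t$, for any cutoff. Summing over generations of lines gives $\mathbb E\sum_i\bar r_i^{\,p}=r^pe^{\bar\omega t}$, where for $0<p<2$

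$$
\bar\omega=\int\nu(dw)\big[\max(1,|w|,|1-w|)^p+\min(|w|,|1-w|)^p-1\big]<\infty .
$$

With the cutoff $\rho$, the integral form of Eq. (1) for $S=1-N$ is

$$
S(x,y,t)=e^{-\Gamma t}S_0(x,y)+\int_0^tdt'\,e^{-\Gamma(t-t')}\int_\rho\nu(dw)\,S(x,z,t')\,S(z,y,t'),
$$

where $\Gamma$ is the total allowed splitting rate. Start the iteration from any measurable function with values in $[0,1]$. The $n$-th iterate is the mean of a quantity in $[0,1]$ that equals $\prod_iS_0(D_i)$ whenever fewer than $n$ splittings occur. Each splitting creates a line with $\bar r_i\ge\rho$, so the error is at most $(r/\rho)^pe^{\bar\omega t}/n$. Hence the iterations converge, and the solution with values in $[0,1]$ is unique.

Now take any family of cutoffs that eventually allows each compact set of triples of distinct points $(x,y,z)$. On a given line, all but finitely many splittings have an arbitrarily small total effect, and those finitely many are eventually allowed. By induction on the generation, every $D_i(t)$ converges almost surely. We use

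$$\Big|\prod(1-a_i)-\prod(1-a_i')\Big|\le\sum|a_i-a_i'|\qquad(a_i,a_i'\in[0,1])$$

and dominate by $C\sum\bar r_i^{\,p}$. For transparent $N_0$ this gives the cutoff-independent limit

$$
N(x,y,t)=1-\mathbb E\prod_i\big[1-N_0(D_i(t))\big]. \tag{8}
$$

The same domination shows that $N$ is continuous in $(x,y,t)$ and stays transparent. It is also monotone in $N_0$.

We need three more properties. Let the cascade start from the dipole $(0,1)$. Let $\mathcal L=\sum r_i$, and let $\Delta(t)$ be the supremum of the distances of all endpoints from the origin. Then

$$
\mathbb E\sum_ir_i^p=e^{\omega(p)t}\quad(0<p<2),\qquad \mathbb E\,\mathcal L^p+\mathbb E\,\Delta^p<\infty\quad(1\le p<2). \tag{9}
$$

To see this, use the scale invariant cutoff $\min(|w|,|1-w|)>\rho$. The first formula follows from the definition of $\omega$ as $\rho\to0$. A splitting of dipole $i$ increases $\mathcal L$ by $r_ig$, where $g=|w|+|1-w|-1$ and $\int(g+g^p)\,d\nu<\infty$. Therefore

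$$
\partial_t\,\mathbb E\mathcal L^p\le C\,\mathbb E\sum_i\big(\mathcal L^{p-1}r_i+r_i^p\big)\le2C\,\mathbb E\mathcal L^p ,
$$

uniformly in $\rho$. With a cutoff the dipoles form a connected chain, so $\Delta\le\mathcal L$. Fatou's lemma removes the cutoff.

The third property is that, for $t>0$, any open set of dipoles contains a member of the cascade with positive probability. Two splittings suffice to reach the set, and the other splittings on the way have a small total effect with positive probability. In particular $N(x,y,t)>0$ for $x\ne y$ and $t>0$.

### 3.2 Solution without $b$-dependence

We use Theorem 1.1 and Proposition 2.1 of Ref. [12]. They concern a non-lattice branching random walk with positions $V_i$, where infinitely many children are allowed. The mean number of children must exceed one, and the first generation must satisfy

$$
\mathbb E\sum e^{-V_i}=1,\qquad\mathbb E\sum V_ie^{-V_i}=0,\qquad\mathbb E\sum V_i^2e^{-V_i}<\infty,
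$$
$$
\mathbb E\,X\ln_+^2X<\infty,\qquad\mathbb E\,\tilde X\ln_+\tilde X<\infty ,
$$

with $X=\sum e^{-V_i}$ and $\tilde X=\sum(V_i)_+e^{-V_i}$.

We take $V_i=-p_c\ln r_i(n)+\omega(p_c)n$ at integer times $n$. The first three conditions follow from Eq. (9) and $p_c\,\omega'(p_c)=\omega(p_c)$. The last two hold because $X\le C\mathcal L^{p_c}$ and $\tilde X\le C\mathcal L$. The walk is non-lattice by the last paragraph of Section 3.1, and it never dies out.

Put $s_i=r_i(n)/\Lambda(n)$ and $W_p=(\sum_is_i^p)^{1/p}$. In these variables the two statements are:

**(A)** For each $p>p_c$, $\ \mathbb P(W_p>u)\le C_p\,u^{-p_c}\ln u$ for $u\ge e$, uniformly in $n$.

**(B)** The point process $\{s_i\}$ converges in law, vaguely on $(0,\infty)$, to $\{Z^{1/p_c}a_j\,e_{jk}\}$. The $a_j$ form a Poisson process with intensity proportional to $a^{-p_c-1}da$. The clusters $\{e_{jk}\}_k$ are nonempty, independent and identically distributed. The variable $Z\in(0,\infty)$ is independent of both.

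We rescale $Z$ so that $\Phi(1)=1/2$. Let $g$ be continuous with values in $[0,1]$ and $g(s)\le Cs^p$, $p>p_c$. Then

$$
1-\mathbb E\prod_i\big[1-g(us_i)\big]\longrightarrow\Phi(q_g\,u)\qquad\text{for all }u>0, \tag{10}
$$

with some $q_g\in[0,\infty]$ independent of $u$. For $g$ of compact support this is (B) together with the exponential formula for a Poisson process. For general $g$ we truncate to $\epsilon<s<1/\epsilon$. Large sizes are unlikely by (A), and small ones obey

$$
\sum_{s_i\le\epsilon}s_i^p\le\epsilon^{p-p'}W_{p'}^{p'},\qquad p_c<p'<p . \tag{11}
$$

So the truncation error vanishes uniformly in $n$.

Because $p_c>1$, we can fix an exponent $a$ with $1<a<p_c$. For $p_c<p<2$ we claim

$$
\mathbb E\,W_p^a\le C,\qquad\mathbb E\,\Delta(t)\le C\Lambda(t). \tag{12}
$$

The first bound follows from (A). For the second, let $\Delta_i$ be independent copies of $\Delta(1)$. Then

$$\Delta(n+1)\le\Delta(n)+\Big(\sum r_i(n)^p\Delta_i^p\Big)^{1/p}.$$

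By the conditional Jensen inequality and Eq. (9), the last term has mean at most $C\Lambda(n)$. Summing over $n$ gives the claim. One more conditional step extends both bounds to non-integer $t$.

Inserting the first bound in Eq. (8) gives

$$
N(x,y,t)\le\mathbb E\min\big[1,\;C(r\Lambda W_p)^p\big]\le C\,(r\Lambda)^a . \tag{13}
$$

### 3.3 $b$-dependence of the solution

We now prove Result 1. In terms of the cascade of $(0,1)$, the left side of Eq. (4) is

$$
F_t(b,\zeta)=1-\mathbb E\prod_i\big[1-N_0\big(b+\zeta D_i(t)/\Lambda(t)\big)\big].
$$

**Step 1: finitely many dipoles matter.** Fix $\delta>0$ and a compact set of $(b,\zeta)$. Call a dipole *large* if $s_i>\epsilon$. By Eqs. (11) and (12) we can choose $\epsilon$ and then $M$, both independent of $t$, so that outside an event of probability $\delta$:

- the dipoles that are not large contribute at most $\delta$ to $\sum_i N_0$;
- there are at most $M$ large dipoles;
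- $\Delta(t)\le M\Lambda(t)$.

Up to $O(\delta)$, then, $F_t$ involves at most $M$ values of $N_0$ on a fixed compact set. Hence the functions $F_t$ are equicontinuous. For the same reason they are continuous, uniformly in $t$, under locally uniform convergence of $N_0$ with a common bound $Cr^p$.

**Step 2: a comparison cascade.** At time $n-k$, move each dipole together with its descendants so that its first end is at the origin. Then turn it to an independent, uniformly random direction. The corresponding amplitude is

$$
F_n^{(k)}=1-\mathbb E\prod_i\Big[1-g_k\Big(\frac{|\zeta|\,r_i(n-k)}{\Lambda(n)}\Big)\Big],\qquad g_k(s)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,N(b,b+se^{i\theta},k).
$$

Since $\Lambda(n-k)/\Lambda(n)\to e^{-vk}$, Eq. (10) gives

$$
F_n^{(k)}\longrightarrow\Phi(q_k|\zeta|), \tag{14}
$$

with $q_k$ independent of $\zeta$. It remains to compare $F_n^{(k)}$ with $F_n$.

**Step 3: directions are randomized.** The measure $\nu$ is invariant under $w\to\bar w$. We may therefore give each dipole at each integer time an independent random sign. A minus sign reflects the configuration of its children, one unit of time later, in its own axis. The law of the cascade is unchanged, and no size depends on the signs.

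Along a line of descent of $\ell$ steps the direction changes by $\sum_{j=1}^\ell\pm\phi_j$, where the $\phi_j$ belong to the unsigned cascade. Call this stretch *bad* if the law of the sum over the signs has Wasserstein distance greater than $\eta$ from the uniform law on the circle. The number $\eta$ is chosen in Step 4.

The weights $(r_ie^{-v\ell})^{p_c}$ have total mean one, so they define a probability law for stretches. Under this law the $\phi_j$ are independent and identically distributed, with full support. The Fourier coefficients $\prod_j\cos(m\phi_j)$ therefore tend to zero almost surely for every $m\neq0$.

Put $\delta_1=\delta/M$ and choose $\ell$ so that bad stretches have weight below $\delta_1/2$. Then

$$
\lambda(p)=\mathbb E\sum_i\big(r_i(\ell)e^{-v\ell}\big)^p\exp\big(\mathbf 1_{i\text{ bad}}-\delta_1\big)
$$

satisfies $\lambda(p_c)\le e^{-\delta_1}[1+(e-1)\delta_1/2]<1$. By continuity, $\lambda(p_1)<1$ for some $p_1>p_c$.

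Divide the last $J\ell$ units of time into blocks $[n-(j+1)\ell,\;n-j\ell]$, with $j=0,\dots,J-1$. Let $B_i$ be the number of blocks in which the ancestry of dipole $i$ is bad. For large $n$ the branching property gives

$$
\mathbb E\Big[\sum_is_i^{p_1}e^{B_i-\delta_1J}\ \Big|\ \text{cascade at time }n-J\ell\Big]\le2\,\lambda(p_1)^J\,W_{p_1}(n-J\ell)^{p_1}.
$$

By (A) and Markov's inequality, for $J$ large enough and all large $n$, every large dipole has $B_i<\delta_1J$ with probability at least $1-\delta$.

Call a block *usable* if three conditions hold:

- there are at most $M$ large dipoles at time $n$;
- the ancestry of none of them is bad in the block;
- their distinct ancestors at the end of the block descend from distinct dipoles at its start.

Usability does not depend on the signs. The ancestries of $M$ dipoles separate in at most $M-1$ blocks. So the probability that block $j$ is unusable, averaged over $j$, is at most $3\delta+M/J$.

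**Step 4: coupling.** Put $k=j\ell$ and condition on everything except the signs in block $j$. If the block is usable, the ancestors of the large dipoles at time $n-k$ have independent directions, each within Wasserstein distance $\eta$ of uniform. Couple them to independent uniform directions, with mean error at most $\eta$ each. Give independent uniform directions to all other dipoles, and to all dipoles if the block is unusable.

The new directions are uniform, mutually independent, and independent of the conditioning. They therefore realize the comparison cascade. The two cascades have the same sizes. If the direction of its ancestor changes by $\vartheta$, an endpoint of a large dipole moves by at most

$$
\Delta(n-k)+|\vartheta|\,\big[\Delta(n)+\Delta(n-k)\big].
$$

By Eq. (12), the mean of $\Delta(n-j\ell)/\Lambda(n)$, averaged over $j$, is at most $C/J$.

We now choose the parameters in the order $\delta,\epsilon,M,\eta,\ell,p_1,J$. We take $\eta$ and $1/J$ small in terms of $\delta$, $M$ and the modulus of continuity of $N_0$ on the compact set of Step 1. This yields

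$$
\limsup_{n\to\infty}\ \frac1J\sum_{j=0}^{J-1}\big|F_n-F_n^{(j\ell)}\big|\le C\delta , \tag{15}
$$

with $C$ independent of $\delta$.

**Step 5: the limit.** Since $\delta$ is arbitrary, Eqs. (14) and (15) show that $F_n$ has a limit $F(\zeta)$. Apply them at $\zeta$ and at $1$ together. For some $k$ we then have

$$|F(\zeta)-\Phi(q_k|\zeta|)|+|F(1)-\Phi(q_k)|\le2C\delta .$$

The function $\Phi$ is a homeomorphism of $[0,\infty]$ onto $[0,1]$. Letting $\delta\to0$ gives $F(\zeta)=\Phi(q|\zeta|)$ with $q=\Phi^{-1}(F(1))$.

Eq. (13) at small $\zeta$ shows that $q<\infty$. By (B) and Eq. (12) there is a $c>0$ such that, with probability at least $1/2$, the cascade at time $n-1$ lies within radius $\Lambda/c$ and has a dipole larger than $c\Lambda$. The function $N(\cdot,\cdot,1)$ is bounded below on the corresponding compact set of rescaled dipoles. Hence $q>0$.

The same proof gives convergence along $t=nh$ for every step $h>0$. The Croft–Kingman lemma [14] states that a continuous function which converges along all such sequences converges as $t\to\infty$. Finally, Step 1 gives local uniformity and the continuity of $q$ in $b$. It also shows that $q$ is continuous in $N_0$ in the sense stated there. This proves Result 1.

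### 3.4 Dipole cross section and gluon density

Here we prove Result 2 for localized $N_0$. If $\varphi$ is a Möbius map, $N_0\circ\varphi$ is again localized. The kernel is Möbius invariant, and $\varphi$ turns the cutoff $\rho$ into another cutoff of the kind allowed in Section 3.1. The solution with initial condition $N_0\circ\varphi$ is therefore $N\circ\varphi$. It follows that $N$ stays localized, and Eq. (4) gives

$$
q[N_0\circ\varphi](b)=|\varphi'(b)|\;q[N_0](\varphi(b)). \tag{16}
$$

Taking $\varphi(b)=1/b$, we see that $|b|^2q(b)\to q_\infty=q[N_0\circ\varphi](0)$. So $\hat q=(1+|b|^2)q$ is continuous and positive on the whole sphere. The argument of $\Phi$ in Eq. (5) equals $\Lambda d\sqrt{\hat q(x)\hat q(y)}$.

In the region $\Lambda d\le A$, with $A$ fixed, Eq. (5) is Result 1 in the two charts $b$ and $1/b$. In the region $\Lambda d>A$ we show that $N$ is close to $1$ for large $A$, as $\Phi$ is. After one of finitely many rotations of the sphere, $x$ and $y$ lie in a fixed disc.

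Given $\delta$, there is a $B$ such that the following holds for every $0<\tau\le1/4$. With probability at least $1-\delta$, the unit cascade at time $1$ has $\Delta\le B$ and contains a dipole with size in $[\tau/B,\tau B]$. Indeed, the first line emits daughters of relative size in $[\tau/\sqrt B,\tau]$ at a rate of order $\ln B$. The sizes of the two lines involved change only by factors that are bounded in probability.

Take $\tau=A/(4r\Lambda)$ and apply Result 1 to this dipole for the remaining time $t-1$. This gives

$$\liminf_{t\to\infty}\ \inf_{\Lambda d>A}N\ge(1-\delta)\,\Phi(c_BA),$$

with $c_B>0$ independent of $A$. Letting $A\to\infty$ and then $\delta\to0$ proves Eq. (5).

In the inverted chart, Eq. (13) reads

$$
N\le\min\Big[1,\;C\Big(\frac{r\Lambda}{|x||y|}\Big)^a\Big].
$$

Since $a>1$ and $|x||y|\ge\min(|x|,|y|)^2$, this gives $\sigma\le Cr\Lambda$ for all $r$ and $t$. Put $b=\beta\sqrt{r\Lambda}$. By Eq. (5), $N\to\Phi(q_\infty/|\beta|^2)$, and the bound above justifies dominated convergence:

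$$
\frac{\sigma}{r\Lambda}\longrightarrow2\int d^2\beta\;\Phi\big(q_\infty/|\beta|^2\big)=2\pi q_\infty\int_0^\infty\Phi(u)\frac{du}{u^2}<\infty .
$$

The bound $\sigma\le Cr\Lambda$ also lets us take the limit inside Eq. (2). We have $\int_{4/Q^2}^\infty dr^2/r^3=Q$ and $\int^Y\Lambda\,dY'\simeq\Lambda/(\bar\alpha_Sv)$, and Eq. (6) follows.

Eq. (5) also locates the other boundaries $N=1/2$. These are the black disc radius at fixed $r$ and the large dipole front $r_L$ at fixed $b$:

$$
R_{BD}^2\simeq q_\infty r\Lambda,\qquad r_L\simeq4q_\infty\Lambda .
$$

We obtain two relations that do not depend on the target:

$$
R_{BD}^2\simeq\tfrac14\,r\,r_L,\qquad\sigma\simeq2\pi c_\Phi R_{BD}^2 .
$$

The same dominated convergence applies to $\sigma_{el}=\int d^2b\,N^2$. The ratio $\sigma_{el}/\sigma$ tends to the universal value $\int\Phi^2u^{-2}du/(2c_\Phi)$, which is strictly below the black disc value $1/2$.

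### 3.5 The opaque disc

We now prove Result 3. Let $q_*(b)$ be the supremum of $q(b)$ over all targets allowed there. For $|b|>R$, scattering requires some endpoint to enter the disc. So Eq. (12) gives

$$
F_t(b,\zeta)\le\mathbb P\big(|\zeta|\Delta/\Lambda\ge|b|-R\big)\le\frac{C|\zeta|}{|b|-R},
$$

with $C$ independent of the target. Choosing $|\zeta|$ so that the right side is $1/2$ shows that $q_*(b)\le2C/(|b|-R)$.

The Möbius maps that preserve the disc permute the allowed targets. They act transitively on the exterior, including $\infty$. (This subgroup was used for jet evolution in Ref. [15].) By Eq. (16), $q_*(b)|db|$ is an invariant metric on the exterior, so it is a multiple of the hyperbolic metric:

$$
q_*(b)=\frac{c_*R}{|b|^2-R^2}.
$$

Dilatations show that $c_*$ does not depend on $R$. The same statement at $b=\infty$ says that the supremum of $q_\infty$ is $c_*R$.

For the opaque limit take $N_0^\kappa=1-e^{-\kappa\Omega}$. Here $\Omega$ is any allowed function that is positive on every dipole $x\neq y$ with an end in the open disc. An example is $\Omega=d^2[T(x)+T(y)]/2$, where $T\le1$ is a continuous thickness function that is positive exactly on the disc.

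For any allowed $N_0$, the function $\min(N_0,N_0^\kappa)$ increases to $N_0$ as $\kappa\to\infty$. The convergence is uniform by Dini's theorem. Monotonicity and continuity of $q$ then give $\lim_\kappa q[N_0^\kappa]\ge q[N_0]$. Hence $q[N_0^\kappa]\to q_*$ on the exterior, including $\infty$, which completes the proof.

Taking first $t\to\infty$ and then $\kappa\to\infty$, we find

$$
\frac{\sigma}{r\Lambda}\longrightarrow2\pi c_\Phi c_*\,R ,
$$

whatever the thickness function. For opaque nuclei this is an $A^{1/3}$ law. The length that enters is the radius of the target, whereas the estimate of Ref. [6] contains its initial inverse saturation scale.

This also answers the question of Ref. [9]. The limit (5) is invariant under an $SO(3)$ subgroup only if $1/q$ is a positive multiple of $|b-b_0|^2+R_0^2$. A pointwise limit of such polynomials on an open set is a polynomial that is non-negative everywhere, and $|b|^2-R^2$ is not. A sufficiently opaque disc therefore never approaches the symmetric form.

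## 4 Gaussian initial condition – consistency check

A Gaussian $N_0$ need not be localized, because a very large dipole centred on the target can have $N_0\approx1$ even though both its ends are far away. We show that $N(\cdot,\cdot,3)$ is localized. Result 2 then follows by restarting the evolution at $t=3$.

Fix $\mu$ with $p<\mu<3/2$. The key estimate, uniform in the starting dipole, is

$$
\mathbb E\sum_ir_i^p\Big(\frac{r_i}{|b_i|}\Big)^\mu\le Cr^p\qquad\text{at }t=3 . \tag{17}
$$

The linear equation for the mean gives

$$\mathbb E\sum r_i^pf(D_i)=r^pe^{\omega(p)t}\,\mathbb Ef(D^*),$$

where a single dipole $D^*$ jumps to $(x,z)$ at rate $|w|^p\nu(dw)$ and to $(z,y)$ at rate $|1-w|^p\nu(dw)$. Put $\xi=x/(x-y)$, so that $|b|/r=|\xi-\frac12|$. The jumps are $\xi\to\xi/w$ and its mirror image $1-\xi\to(1-\xi)/w$, each at rate $|w|^p\nu(dw)$.

We bound the probability that $|\xi-\frac12|<\delta$ at $t=3$, for small $\delta$. Call a jump *small* if $|1-w|\le\eta$.

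1. The other jumps have total rate $2\ln(1/\eta)+O(1)$. The probability that none occurs is $O(\eta^6)$.
2. The sum $\Sigma$ of $|1-w|$ over small jumps obeys $\mathbb Ee^{\Sigma/\eta}\le C$. So $\Sigma>1/10$ also has probability $O(\eta^6)$.
3. Undoing a small jump multiplies distances, and also $|\xi-\frac12|+\frac12$, by at most $1+|1-w|$. So if $\Sigma\le1/10$, the last non-small jump must land in a disc of radius $2\delta$ contained in $|\xi-\frac12|<\frac14$. This disc is determined by the later small jumps.
4. For the landing point $\xi'=\xi/w$ we have $d^2w/|w|^2=d^2\xi'/|\xi'|^2$, and $|w|^p/|1-w|^2\le C\eta^{-2}$. The conditional probability of landing in the disc is thus $O(\delta^2/\eta^2)$. The mirror jumps are treated in the same way.

With $\eta=\delta^{1/4}$ the total is $O(\delta^{3/2})$. Since $\mu<3/2$, this proves Eq. (17).

Let $N_0^L$ be $N_0$ switched off continuously between $r=L$ and $r=2L$, with $L\ge1$. This function is localized. Put $\epsilon=(\mu-p)/2$. For $r\ge1$, the Gaussian bound and $N_0\le1$ give $N_0\le Cr^\epsilon(1+|b|)^{-5}$, while $|x||y|\le r^2(1+|b|)^2$. So for $L'>2L$,

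$$
0\le N_0^{L'}-N_0^L\le CL^{-\epsilon}\Big(\frac r{|x||y|}\Big)^p\Big(\frac r{|b|}\Big)^\mu .
$$

Under inversion, $r/(|x||y|)$ becomes the dipole size and $r/|b|$ is unchanged. We apply Eqs. (8) and (17) in the inverted chart and let $L'\to\infty$. At $t=3$ this gives

$$
0\le N-N^L\le CL^{-\epsilon}\Big(\frac r{|x||y|}\Big)^p .
$$

The same holds with the origin moved to any other point. Any pair $x,y$ stays away from at least one of three fixed points, so $0\le N-N^L\le CL^{-\epsilon}d^{\,p}$. Thus $N(\cdot,\cdot,3)$ is a uniform limit of localized functions and is bounded by $Cd^{\,p}$. It is therefore localized.

In particular, for the initial condition of Refs. [7,8], both $t^{-1}\ln Q_s^2$ and $t^{-1}\ln r_L^2$ tend to $2v\approx4.88$. The unequal exponents found numerically are not the asymptotic ones.

## 5 Comparison with the BFKL equation

The linear part of Eq. (1) has the solution $N_{\rm BFKL}=\mathbb E\sum_iN_0(D_i)\ge N$. Let $\sigma_0$ be the initial cross section, averaged over directions. In both classes of Result 2 it obeys $\sigma_0\le C\min(r^p,r^{2-p})$. Hence

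$$\sigma\le\sigma_{\rm BFKL}=\mathbb E\sum_i\sigma_0(r_i)\le Cre^{\omega(1)t}.$$

This also shows that the interval $t<3$ adds only a constant to Eq. (2) in the Gaussian case.

The standard saddle point at $p=1$, where $\omega=4\ln2$ and $\omega''=7\zeta(3)$, gives

$$
\sigma_{\rm BFKL}\simeq\frac{r\,e^{4t\ln2}}{\sqrt{14\pi\zeta(3)\,t}}\int_0^\infty\sigma_0(r')\frac{dr'}{r'^2}.
$$

Comparing with Eq. (6), the non-linear term reduces the gluon density by the factor

$$
\frac{x_BG_{\rm BFKL}}{x_BG}\simeq\text{const}\cdot e^{(4\ln2-v)t}\;t^{\frac3{2p_c}-\frac12},
$$

with a constant independent of $Q$. The two exponents are $0.33$ and $0.695$. The damping grows without bound, but the gluon density still rises as a power of $1/x_B$. The logarithmic rise found in Ref. [1] is a property of the Gaussian ansatz and not of Eq. (1).

## 6 Summary

We proved that the iterations of the non-linear equation converge and that the cutoff can be removed. We then found the high energy limit of the solution with its full transverse dependence. Eq. (5) replaces the ansatz of Ref. [1]. It contains the same universal function $\Phi$ as the $b$-independent problem, together with one conformal metric $q(b)|db|$ that retains the shape of the target.

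The cross section and the gluon density depend on the target only through the length $q_\infty$. Their energy dependence is $e^{vt}t^{-3/(2p_c)}$, where $v$ is $0.88$ of the BFKL intercept. For a target of radius $R$ the length $q_\infty$ cannot exceed $c_*R$, and an opaque disc attains this value in the limit.

We have not evaluated $c_\Phi$, $c_*$ or the profile of a general target in closed form. The rate of approach to the limit remains open, as do the effects of running coupling, collinear resummation and confinement. These will have to be included before the results can be compared with data.
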